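\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{{\mathbb R}}
\def\G{{\mathbb G}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[The Lane--Emden equation with large measure data]{The Lane--Emden equation with arbitrarily large measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61, 35R06, 35J20, 58E05}
\keywords{Measure data, source nonlinearity, isolated singularities, perturbation from symmetry, sign-changing solutions}

\begin{document}

\begin{abstract}
The Dirichlet problem for $-\Delta u=|u|^{p-1}u+\mu$ is known to be solvable, for subcritical $p$, when the measure $\mu$ is small, and it has no positive solution when $\mu$ is positive and large. We show that, in an explicit range of superlinear powers, the restriction on the size disappears once solutions may change sign. If $1<p<5$, then in every smooth bounded planar domain there are infinitely many solutions for every finite signed measure. The same holds in dimension $N\geqslant3$ for $1<p<p_N$, with an explicit $p_N$, and, in a smaller range, with an arbitrary measure as boundary datum. In particular, isolated singularities can be prescribed at any finite set of points with any charges. The proof is a deformation from symmetry for a renormalized action, controlled by a Morawetz estimate that involves only the total variation of the data.
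\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the Dirichlet problem
\begin{equation}\label{eq:main}
-\Delta u=|u|^{p-1}u+\mu\quad\text{in }\Omega,\qquad u=\nu\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $N\geqslant2$, $p>1$, and $\mu$, $\nu$ are signed Radon measures. The basic case is that of a finite measure $\mu$ and $\nu=0$. When $\mu$ is a combination of Dirac masses, solving \eqref{eq:main} amounts to prescribing the isolated singularities of a solution to the Lane--Emden equation.

If the sign of the nonlinearity is reversed (the \emph{absorption} case), the size of the data plays no role. By a theorem of B\'enilan and Brezis \cite{BB}, every finite measure $\mu$ is then admissible as soon as $(N-2)p<N$. Gmira and V\'eron \cite{GV} proved the analogous fact for boundary measures.

The theory for the \emph{source} sign, the one in \eqref{eq:main}, looks quite different. Starting from the work of Lions \cite{Lions} on Dirac masses, existence has been proved for small data, and positive solutions have been shown to disappear beyond a threshold; see \cite{BP,BC,AQ,KV,BV,FS,CFV}, the survey \cite{Veron}, and \cite{DK} for a recent nonlocal version. The nonexistence proofs concern positive solutions only. They leave open the following question:
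\begin{center}
\emph{is \eqref{eq:main} solvable for all measures, if $u$ is allowed to change sign?}
\end{center}
As far as we know, this has not been decided for any $p>1$ in any dimension $N\geqslant 2$.

For regular data the question belongs to the theory of \emph{perturbation from symmetry}, developed by Struwe \cite{Struwe}, Bahri--Berestycki \cite{BaBe} and Rabinowitz \cite{Rab}. Its best known results are those of Bahri--Lions \cite{BL} and Tanaka \cite{Tanaka}, for $\mu\in L^2(\Omega)$, and of Bolle--Ghoussoub--Tehrani \cite{BGT}, for $\nu\in\mathcal C^2(\partial\Omega)$. They rest on the action functional, which is not defined when $\mu\notin H^{-1}(\Omega)$, and their estimates degenerate when a measure is approximated by functions.

We answer the question in the affirmative, in every dimension, for an explicit interval of exponents. Theorem \ref{th:finite} gives infinitely many solutions for every finite measure $\mu$; in the plane it covers all $1<p<5$. Theorem \ref{th:general} allows measures of infinite mass near $\partial\Omega$, as well as boundary measures. No sign or symmetry is required of the data, and no geometric condition of the domain. For the cubic equation with a finite measure the answer is complete in all dimensions (Corollary \ref{co:cubic}). For general powers our interval is smaller than the whole subcritical one, and the remaining exponents are left open (Section \ref{ss:gap}).

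The solutions are found by subtracting from the action a divergent constant, which is the same for all critical points. Along the homotopy $t\mapsto t\mu$, the critical values of the renormalized action move at a speed bounded by the supremum of the \emph{regular part} of the solution. The main point is to bound this supremum by a sufficiently small power of the renormalized action.

\subsection*{Structure of the paper}
Section \ref{sec:results} contains the setting, the statements, and a comparison with earlier work. The proofs are in Section \ref{sec:proofs}. Section \ref{sec:remarks} discusses the range of exponents. The growth of the symmetric minimax levels is derived in Appendix \ref{app}.

\subsection*{Notation}
\begin{itemize}
\item[-] We set $g(s):=|s|^{p-1}s$ and $G(s):=|s|^{p+1}/(p+1)$. The truncation at height $m$ is $T_m(s):=\max\{-m,\min\{s,m\}\}$.
\item[-] $d(x)$ is the distance from $x$ to $\partial\Omega$, and $n$ is the outer unit normal. Integrals are over $\Omega$ unless otherwise stated.
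\item[-] $\|\cdot\|_r$ is the norm of $L^r(\Omega)$, and $\|\cdot\|_{r,\alpha}$ that of $L^r_\alpha:=L^r(\Omega,d^\alpha dx)$.
\item[-] $E:=H^1_0(\Omega)$, with norm $\|u\|:=\|\nabla u\|_2$.
\item[-] $\G:=(-\Delta)^{-1}$ and $\G_\lambda:=(-\Delta+\lambda^2)^{-1}$, with Dirichlet conditions.
\item[-] $C$ and $c$ are positive constants whose value can change at each occurrence.
\end{itemize}

\section{Main results}\label{sec:results}

\subsection{Data and solutions}\label{ss:setting}
We work in the weighted setting of \cite{BV}. Given $\alpha\in[0,1]$, a pair $(\mu,\nu)$ of signed Radon measures, on $\Omega$ and on $\partial\Omega$ respectively, is called \emph{$\alpha$-admissible} if
\[
\|(\mu,\nu)\|_\alpha:=\int d^\alpha\,d|\mu|+|\nu|(\partial\Omega)<\infty,
\]
and if $\nu=0$ when $\alpha<1$. A \emph{solution} to \eqref{eq:main} is a function $u\in L^1(\Omega)\cap L^p_\alpha$ such that
\begin{equation}\label{eq:weak}
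-\int u\,\Delta\zeta=\int g(u)\,\zeta+\int\zeta\,d\mu-\int_{\partial\Omega}\partial_n\zeta\,d\nu
\end{equation}
for all $\zeta\in\mathcal C^2(\overline\Omega)$ vanishing on $\partial\Omega$. For $\alpha=0$, this means that $u\in W_0^{1,1}(\Omega)\cap L^p(\Omega)$ and that the equation holds in $\mathcal D'(\Omega)$.

We shall use two properties of the Green operator (see \cite{BV} and \cite[Section 2]{CFV}):
\begin{gather}
\G:L^1_\alpha\to L^r_\alpha\ \text{ is bounded if }r\geqslant1\text{ and }(N+\alpha-2)r<N+\alpha,\label{eq:green}\\
\G:L^1_\alpha\to L^1(\Omega)\ \text{ is compact}.\label{eq:compact}
\end{gather}

\subsection{Existence without size restrictions}
Let
\[
p_N:=1+\frac{8}{4N-7+\sqrt{8N^2-24N+17}},
\]
so that $p_2=5$, $p_3=6-\sqrt{17}$ and $p_4=\frac32$.

\begin{theorem}[Finite measures]\label{th:finite}
Let $1<p<p_N$. For every finite signed measure $\mu$ on $\Omega$, the equation
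\[
-\Delta u=|u|^{p-1}u+\mu\quad\text{in }\mathcal D'(\Omega)
\]
has a sequence of solutions $u_j\in W^{1,1}_0(\Omega)\cap L^p(\Omega)$ with $\|u_j\|_p\to\infty$.
\end{theorem}

This is the case $\alpha=0$ of a more precise statement. Set
\[
\Lambda:=N+2-(N-2)p,
\]
and consider the condition
\begin{equation}\label{eq:H}
p>1,\qquad\Lambda>0,\qquad \Lambda^2>(p+3)\big(2+\alpha(p-1)\big).
\end{equation}
For all $N\geqslant2$ and $\alpha\in[0,1]$ it defines a nonempty open interval with left endpoint $1$. For $\alpha=0$ this interval is $(1,p_N)$. For $\alpha=1$ it is $(1,\sqrt{17}-2)$ if $N=2$, and $(1,\frac{11}7)$ if $N=3$.

\begin{theorem}[Weighted and boundary measures]\label{th:general}
Let $\alpha\in[0,1]$ and assume \eqref{eq:H}. For all $K,L>0$ there is $R>L$, depending only on $\Omega,p,\alpha,K,L$, with the following property. For every $\alpha$-admissible pair with $\|(\mu,\nu)\|_\alpha<K$, problem \eqref{eq:main} has a solution $u$ such that
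\[
L\leqslant\|u\|_{p,\alpha}\leqslant R.
\]
In particular, \eqref{eq:main} has infinitely many solutions for every $\alpha$-admissible pair.
\end{theorem}

\subsection{The cubic equation and isolated singularities}
Since a Dirac mass is never admissible when $(N-2)p\geqslant N$, Theorem \ref{th:finite} settles the cubic case.

\begin{corollary}\label{co:cubic}
The equation $-\Delta u=u^3+\mu$ has a solution in $W^{1,1}_0(\Omega)\cap L^3(\Omega)$ for every finite measure $\mu$ if and only if $N=2$. In that case it always has infinitely many.
\end{corollary}

It also shows that the bound on the charge of a positive singular solution, found in \cite{Lions}, has no counterpart for nodal solutions.

\begin{corollary}\label{co:poles}
Let $1<p<p_N$, $a_1,\dots,a_m\in\Omega$ and $q_1,\dots,q_m\in\R$. There are infinitely many $u\in\mathcal C^2(\overline\Omega\setminus\{a_1,\dots,a_m\})\cap L^p(\Omega)$, vanishing on $\partial\Omega$, such that
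\[
-\Delta u=|u|^{p-1}u+\sum_{i=1}^m q_i\delta_{a_i}\quad\text{in }\mathcal D'(\Omega).
\]
If $m=1$ and $|q_1|$ is large enough, all of them change sign.
\end{corollary}

\subsection{Comparison with earlier results}
Three lines of work are close to ours.\smallskip

\underline{Small measures.} If $(N+\alpha-2)p<N+\alpha$, problem \eqref{eq:main} has a positive solution for small positive $\alpha$-admissible data, and none for large multiples of them \cite{BV}. Below the threshold a second solution can be found by degree theory or by the mountain pass theorem; see \cite{AQ,FS}, and \cite{NS} for the whole space. The variational proofs in \cite{FS,NS} subtract a fixed singular function from the unknown. We do the same, but the function we subtract solves a modified equation, which is solvable for data of any size.\smallskip

\underline{Large regular data.} Problem \eqref{eq:main} has infinitely many solutions if $\mu\in L^2(\Omega)$, $\nu=0$ and $(N-2)p<N$ \cite{BL,Tanaka}, and if $\mu$, $\nu$ are smooth and $(N-1)p<N+1$ \cite{BGT}. In special domains, larger exponents are reached in \cite{MP} for $\mu\in L^2(\Omega)$. From this theory we take the growth rate of the symmetric minimax levels and Bolle's scheme of deformation along a path of functionals \cite{Bolle,BGT}. In these works the speed of the critical values is controlled by the $L^{p+1}$ norm of a solution, or by the $L^2$ norm of its normal derivative. Neither is enough for a measure.\smallskip

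\underline{Nodal singular solutions.} Boni, Noja and Scandone \cite{BNS} obtain infinitely many radial solutions of $-\Delta u+\lambda u=|u|^{p-1}u$ in $\R^2\setminus\{0\}$ which are singular at the origin and change sign. They apply the symmetric mountain pass theorem \cite{AR} to the action of a point interaction, in which the infinite self-energy of the pole has been removed. Our functional is also an action deprived of a self-energy. In \cite{BNS}, however, the charge is an unknown, and this keeps the functional even. Here the measure is prescribed and the symmetry is lost.

\section{Proofs of the main results}\label{sec:proofs}
We first prove Theorem \ref{th:general} for smooth data, with bounds depending only on $K$, and then pass to the limit. The argument has three ingredients:
\begin{itemize}
\item[-] a reference function that carries the singular part of all solutions (Lemma \ref{le:reference});
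\item[-] a pointwise bound on the regular part in terms of the renormalized action (Proposition \ref{pr:apriori});
\item[-] a deformation that compares this action with the even one (Lemma \ref{le:deformation}).
\end{itemize}

Throughout the section we assume \eqref{eq:H}, and we set
\[
\gamma:=\frac{\Lambda}{p+3},\qquad\beta:=1+\frac{\alpha(p-1)}2,\qquad\theta:=\frac{\beta}{(p+1)\gamma},\qquad D:=N+\alpha .
\]
Since $0<\Lambda\leqslant4$, we have $0<\gamma<1$. The definition of $\gamma$ can be rewritten as
\begin{equation}\label{eq:gamma}
(N-\gamma)(p-1)=2(p+1)(1-\gamma).
\end{equation}
The last inequality in \eqref{eq:H} reads $\gamma\Lambda>2\beta$, and it has three consequences:
\begin{gather}
\kappa:=p-\frac{D(p-1)}2=\frac\Lambda2-\beta>0,\label{eq:H1}\\
(p+1)\gamma>\frac{\beta(p+1)}2\geqslant\beta+\frac{p-1}2,\label{eq:H2}\\
\theta<\frac{\Lambda}{2(p+1)}=1-\frac{N(p-1)}{2(p+1)}.\label{eq:H3}
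\end{gather}
By \eqref{eq:H1} we have $(D-2)p<D$, so we can fix $r>p$ for which \eqref{eq:green} holds.

Until Section \ref{ss:conclusion}, $K>0$ is fixed and
\begin{equation}\label{eq:f}
f\in\mathcal C_c^\infty(\Omega),\qquad\|f\|_{1,\alpha}\leqslant K.
\end{equation}
The constants $C$, $c$ may depend on $\Omega,p,\alpha,K$, but never on $f$ or on the parameter $t\in[0,1]$. A constant that may depend on $f$ is written $C_f$.

\subsection{The renormalized action}
If the nonlinearity is removed where the unknown is not large, the problem can be solved by contraction, whatever the value of $K$.

\begin{lemma}\label{le:reference}
There are $m>0$, independent of $f$, and a Lipschitz curve $[0,1]\ni t\mapsto w_t\in E\cap\mathcal C^1(\overline\Omega)$, with $w_0=0$, such that
\begin{equation}\label{eq:w}
-\Delta w_t=g(w_t)-g(T_mw_t)+tf,\qquad \|w_t\|_{p,\alpha}+\|w_t\|_1\leqslant C.
\end{equation}
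\end{lemma}

\begin{proof}
Let $C_0$ be the norm of $\G:L^1_\alpha\to L^r_\alpha$, and put $[w]:=\|w/d^\alpha\|_\infty$. Since $\G$ is symmetric, duality gives
\begin{equation}\label{eq:dual}
[\G(d^\alpha\phi)]\leqslant C_0\|\phi\|_{r',\alpha},\qquad r':=\frac r{r-1}.
\end{equation}
The set $\mathcal B:=\{w:[w]<\infty,\ \|w\|_{r,\alpha}\leqslant2C_0K\}$ is complete for the norm $[\,\cdot\,]$. Let $\tilde g:=g-g\circ T_m$. For $w,w'\in\mathcal B$ we have $|\tilde g(w)-\tilde g(w')|\leqslant W|w-w'|$, where
\[
W:=p\,m^{p-r}\big(|w|+|w'|\big)^{r-1},\qquad\|W\|_{r',\alpha}\leqslant p\,m^{p-r}(4C_0K)^{r-1}.
\]
Choose $m$ so large that the last quantity is at most $1/(2C_0)$. By H\"older's inequality and \eqref{eq:dual}, the map $w\mapsto\G(\tilde g(w)+tf)$ is then $\frac12$-Lipschitz on $\mathcal B$ for both norms $\|\cdot\|_{r,\alpha}$ and $[\,\cdot\,]$. Since $\|\G f\|_{r,\alpha}\leqslant C_0K$, it maps $\mathcal B$ into itself.

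Its fixed point $w_t$ satisfies $w_0=0$ and $[w_t-w_s]\leqslant2|t-s|\,[\G f]$. By the equation, $t\mapsto w_t$ is therefore Lipschitz with values in $W^{2,q}(\Omega)$ for every $q<\infty$, with a constant that may depend on $f$. The bounds in \eqref{eq:w} follow from $w_t\in\mathcal B$ and \eqref{eq:compact}.
\end{proof}

On $E$ we consider the $\mathcal C^2$ functionals
\[
J(u):=\frac12\|u\|^2-\int G(u),\qquad I_t(u):=J(u)-t\int fu.
\]
Let $G_m$ be the primitive of $g\circ T_m$ with $G_m(0)=0$. The \emph{renormalized action} is
\[
\Phi_t(u):=I_t(u)-b(t),\qquad b(t):=I_t(w_t)+\int G_m(w_t).
\]
The curve $w_t$ is Lipschitz in $E$, and $w_t$ is a critical point of $I_t+\int G_m(\cdot)$. Hence $b$ is of class $\mathcal C^1$, with $b'(t)=-\int fw_t$. Thus
\begin{equation}\label{eq:speed}
\Phi_0=J,\qquad\partial_t\Phi_t(u)=-\int f\,(u-w_t).
\end{equation}
The critical points of $\Phi_t$ are the solutions in $E$ of $-\Delta u=g(u)+tf$. They belong to $\mathcal C^2(\overline\Omega)$, because $\Lambda>0$. For such a critical point we call $v:=u-w_t$ the \emph{regular part}, and we define the \emph{amplitude}
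\begin{equation}\label{eq:M}
M(u):=\max\Big\{\|v\|_\infty,\ \|v/d^\alpha\|_\infty^{1/\beta}\Big\}.
\end{equation}
By \eqref{eq:f} and \eqref{eq:speed},
\begin{equation}\label{eq:speedM}
|\partial_t\Phi_t(u)|\leqslant K\,M(u)^\beta .
\end{equation}

\subsection{The a priori estimate}
The purpose of this subsection is the following result.

\begin{proposition}\label{pr:apriori}
Let $u$ be a critical point of $\Phi_t$, with $t\in[0,1]$.
\begin{itemize}
\item[(i)] One has $c\,M(u)^{(p+1)\gamma}-C\leqslant\Phi_t(u)\leqslant C\big(1+M(u)^{p+1}\big)$.
\item[(ii)] If $\|u\|_{p,\alpha}\leqslant L$, then $M(u)$ is bounded by a constant depending only on $\Omega,p,\alpha,K,L$.
\end{itemize}
\end{proposition}

We need two lemmas. A solution of amplitude $M\geqslant1$ oscillates at frequency at most of order $\lambda$, and we attach to this frequency a boundary weight $\omega$:
\begin{equation}\label{eq:scale}
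\lambda:=M^{\frac{p-1}2},\qquad\omega:=\min\{1,\lambda d\}^\alpha .
\end{equation}
Note that $M\omega=\min\{M,M^\beta d^\alpha\}$. The first lemma says that a function bounded in $L^p_\alpha$ is negligible at this frequency.

\begin{lemma}\label{le:resolvent}
Let $M\geqslant1$, and let $\lambda,\omega$ be as in \eqref{eq:scale}. Then $\lambda^2\G_\lambda1\leqslant C\omega$. Moreover, there is $\eps>0$ such that, if $\phi\geqslant0$ and $\|\phi\|_{p,\alpha}\leqslant A$,
\begin{equation}\label{eq:absorb}
\G_\lambda\Big(\lambda^2\min\{\phi,M\}+M\phi^{p-1}\omega+1\Big)\leqslant C(A)\,M^{1-\eps}\,\omega .
\end{equation}
\end{lemma}

\begin{proof}
The Dirichlet heat kernel of $\Omega$ satisfies, for all $\tau>0$,
\[
P_\tau(x,y)\leqslant C\min\Big\{1,\frac{d(x)d(y)}\tau\Big\}\,\tau^{-N/2}e^{-c|x-y|^2/\tau},
\]
see \cite[Section 4.6]{Davies}. Put $m_\tau:=\min\{1,d/\sqrt\tau\}$. Since $|d(x)-d(y)|\leqslant|x-y|$, we may replace the minimum in this bound by $m_\tau(x)m_\tau(y)$, after decreasing $c$. For $s\geqslant1$ we have $m_\tau^s\leqslant m_\tau^\alpha\leqslant d^\alpha\tau^{-\alpha/2}$. H\"older's inequality then gives, for $1\leqslant s\leqslant\infty$ and $\psi\geqslant0$,
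\[
e^{\tau\Delta}\psi\leqslant C\,m_\tau^\alpha\,\tau^{-\frac D{2s}}\|\psi\|_{s,\alpha},\qquad
e^{\tau\Delta}(d^\alpha\psi)\leqslant C\,d^\alpha\,\tau^{-\frac D{2s}}\|\psi\|_{s,\alpha}.
\]
For the second bound we also used $d(y)\leqslant d(x)+|x-y|$ and $m_\tau(d+\sqrt\tau)\leqslant2d$. We integrate against $e^{-\lambda^2\tau}d\tau$, and recall that $\omega=\min\{1,\lambda^\alpha d^\alpha\}$. This yields
\begin{align}
\G_\lambda\psi&\leqslant C\lambda^{\frac Ds-2}\|\psi\|_{s,\alpha}\,\omega&&\text{if }N+1<s\leqslant\infty,\label{eq:res1}\\
\G_\lambda(\omega\psi)&\leqslant C\lambda^{\frac Ds-2}\|\psi\|_{s,\alpha}\,\omega&&\text{if }s>D/2.\label{eq:res2}
\end{align}

The bound on $\G_\lambda1$ is \eqref{eq:res1} with $s=\infty$. Next, take $s=p+N+1$. Then $\|\min\{\phi,M\}\|_{s,\alpha}\leqslant A^{p/s}M^{1-p/s}$, and \eqref{eq:res1} bounds the first term of \eqref{eq:absorb} by $C(A)M^{1-\kappa/s}\omega$. Finally, take $s=p/(p-1)$, which exceeds $D/2$ by \eqref{eq:H1}. Then \eqref{eq:res2} bounds the second term by $CA^{p-1}M\lambda^{D/s-2}\omega=CA^{p-1}M^{1-\kappa/s}\omega$.
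\end{proof}

The second lemma is a Morawetz estimate; see \cite{Morawetz}, and \cite{PV} for multipliers of this kind in the Helmholtz equation. Scaling alone shows that a peak of height $M$ carries an energy of order $M^{p+1}\lambda^{-N}$. The lemma gains a factor $\lambda^\gamma$, and it measures the error in $L^1$ only.

\begin{lemma}\label{le:morawetz}
Let $A,M\geqslant1$ and $\lambda=M^{(p-1)/2}$. Let $V\in E\cap W^{2,q}(\Omega)$, with $q>N$, satisfy
\[
A^{-1}M\leqslant\|V\|_\infty\leqslant AM,\qquad\|\nabla V\|_\infty\leqslant AM\lambda,
\]
and set $e:=-\Delta V-g(V)$. Then
\[
M^{(p+1)\gamma}\leqslant C(A)\Big(\int|V|^{p+1}+M\lambda\|e\|_1\Big).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $A$. Let $X$ be a smooth vector field and $\chi$ a smooth function on $\overline\Omega$. Multiplying the definition of $e$ by $X\cdot\nabla V+\chi V$ and integrating by parts, we obtain
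\begin{equation}\label{eq:identity}
\begin{split}
\int\Big[\nabla V\cdot DX\,\nabla V+\Big(\chi-\frac{\dv X}2\Big)|\nabla V|^2+\Big(\frac{\dv X}{p+1}-\chi\Big)|V|^{p+1}-\frac{\Delta\chi}2V^2\Big]\\
=\frac12\int_{\partial\Omega}|\nabla V|^2X\cdot n+\int e\,(X\cdot\nabla V+\chi V).
\end{split}
\end{equation}
We use this first with $X=0$ and $\chi=1$, and then with $\chi=0$ and $X$ a fixed extension of $n$. The result is
\begin{equation}\label{eq:rellich}
\int|\nabla V|^2+\int_{\partial\Omega}|\nabla V|^2\leqslant C\,Q,\qquad Q:=\int|V|^{p+1}+M\lambda\|e\|_1.
\end{equation}

Place the origin at a maximum point of $|V|$. Let $\rho:=B/\lambda$, where $B\geqslant1$ will be fixed below, and choose
\[
a:=(|x|^2+\rho^2)^{-\gamma/2},\qquad \sigma:=\frac{\rho^2}{|x|^2+\rho^2},\qquad X:=a\,x,\qquad\chi:=\frac{N-\gamma}{p+1}\,a.
\]
Since $\gamma<1$, we have $|X|\leqslant C$ and $\chi\leqslant C\lambda$ on $\Omega$. By \eqref{eq:rellich}, the right-hand side of \eqref{eq:identity} is at most $CQ$. On the left-hand side,
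\[
DX\geqslant a(1-\gamma+\gamma\sigma)\,\mathrm{Id},\qquad\dv X=a(N-\gamma+\gamma\sigma).
\]
By \eqref{eq:gamma}, the two gradient terms add up to at least $\frac\gamma2a\sigma|\nabla V|^2\geqslant0$. Therefore
\begin{equation}\label{eq:mor}
\frac\gamma{p+1}\int a\sigma|V|^{p+1}\leqslant CQ+\frac12\int\Delta\chi\,V^2 .
\end{equation}

By the gradient bound, $|V|\geqslant M/(2A)$ on the ball of radius $1/(2A^2\lambda)$ about the origin, and this ball is contained in $\Omega$. Hence
\begin{equation}\label{eq:core}
\int a\sigma|V|^{p+1}\geqslant c\,\rho^{-\gamma}M^{p+1}\lambda^{-N},
\end{equation}
with $c$ independent of $B$. It remains to handle the last term of \eqref{eq:mor}. We compute
\[
\Delta a=-\gamma(|x|^2+\rho^2)^{-\frac\gamma2-2}\big(N\rho^2+(N-2-\gamma)|x|^2\big).
\]
If $N\geqslant3$ this is negative, and we take $B=1$. If $N=2$, then $\Delta a\leqslant\rho^{-2}a\sigma$ and $\int_{\R^2}a\sigma=C\rho^{2-\gamma}$. Young's inequality gives
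\[
\frac12\int\Delta\chi\,V^2\leqslant\frac\gamma{2(p+1)}\int a\sigma|V|^{p+1}+C\rho^{-\gamma-\frac4{p-1}},
\]
with $C$ independent of $B$. Now $\rho^{-4/(p-1)}=B^{-4/(p-1)}M^{p+1}\lambda^{-2}$, so by \eqref{eq:core} the last term can be absorbed once $B$ is fixed large enough.

In both cases we arrive at $M^{p+1}\lambda^{\gamma-N}\leqslant CQ$. By \eqref{eq:gamma}, the left-hand side equals $M^{(p+1)\gamma}$.
\end{proof}

We do not apply Lemma \ref{le:morawetz} to the regular part $v$ itself, because the corresponding error $e$ is too large. We first replace $v$ by a function adapted to the frequency $\lambda$.

\begin{proof}[Proof of Proposition \ref{pr:apriori}]
Write $w=w_t$, $v=u-w$, $M=M(u)$ and $h:=g(T_mw)$. Then $|h|\leqslant C$ and
\begin{equation}\label{eq:v}
-\Delta v=g(u)-g(w)+h .
\end{equation}

\emph{Step 1: the action and the regular part.} We have $\|u\|^2-\|w\|^2=\int\nabla(u+w)\cdot\nabla v$. Using the equations for $u$ and $w$, the terms containing $f$ cancel in $I_t(u)-I_t(w)$, and we find
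\[
\Phi_t(u)=\int\Theta(w,v)-\frac12\int hv-\int G_m(w),
\]
where
\[
\Theta(w,v):=\tfrac12\big(g(w+v)+g(w)\big)v-G(w+v)+G(w).
\]
With $c_p:=\frac12-\frac1{p+1}$, one has
\[
\big|\Theta(w,v)-c_p|v|^{p+1}\big|\leqslant\tfrac12c_p|v|^{p+1}+C|w|^p|v| .
\]
Indeed, by homogeneity we may take $|v|=1$. For small $|w|$ the inequality follows from continuity, and otherwise from $|\Theta|\leqslant C(1+|w|)^p$.

By \eqref{eq:w} and \eqref{eq:M}, we have $\int|w|^p|v|\leqslant CM^\beta$, $\int|hv|\leqslant CM$ and $\int |G_m(w)|\leqslant C$. Since $1\leqslant\beta\leqslant p+1$, we obtain
\begin{equation}\label{eq:action}
\frac{c_p}2\int|v|^{p+1}-C(1+M^\beta)\leqslant\Phi_t(u)\leqslant C(1+M^{p+1}).
\end{equation}
This proves the upper bound in (i). It also proves the lower bound when $M$ is below any fixed constant. From now on $M\geqslant1$, and $\lambda,\omega$ are given by \eqref{eq:scale}. The definition of the amplitude becomes
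\begin{equation}\label{eq:Mnorm}
\|v/\omega\|_\infty=M.
\end{equation}

\emph{Step 2: proof of (ii).} Let $\phi:=|u|+|w|$, so that $\|\phi\|_{p,\alpha}\leqslant L+C$. By \eqref{eq:v} and \eqref{eq:Mnorm},
\[
|(-\Delta+\lambda^2)v|\leqslant\lambda^2\min\{\phi,M\}+pM\phi^{p-1}\omega+C.
\]
Lemma \ref{le:resolvent} and \eqref{eq:Mnorm} give $M\leqslant C(L)M^{1-\eps}$, which proves (ii).\smallskip

\emph{Step 3: an adapted regular part.} Let $\bar u:=T_{2M}(u)$, and define
\[
V:=\G_\lambda\big(g(\bar u)+\lambda^2\bar u\big).
\]
This function lies in $E\cap W^{2,q}(\Omega)$ for all $q<\infty$. By \eqref{eq:v},
\[
(-\Delta+\lambda^2)(v-V)=g(u)-g(w)-g(\bar u)+\lambda^2(v-\bar u)+h.
\]
Where $|w|\leqslant M$ we have $\bar u=u$, and the right-hand side equals $h-g(w)-\lambda^2w$. Where $|w|>M$ we have $|g(u)-g(w)|\leqslant CM|w|^{p-1}\omega$, and the other terms are bounded by $C\lambda^2M$. In both cases
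\[
|(-\Delta+\lambda^2)(v-V)|\leqslant C\Big(\lambda^2\min\{|w|,M\}+M|w|^{p-1}\omega+1\Big).
\]
Lemma \ref{le:resolvent} with $\phi=|w|$ gives $|v-V|\leqslant CM^{1-\eps}\omega$. By Step 1 we may assume $M$ so large that
\begin{equation}\label{eq:close}
|v-V|\leqslant\tfrac12M\omega .
\end{equation}
In particular $\|V\|_\infty\leqslant2M$, and so $\|\Delta V\|_\infty\leqslant C\lambda^2M$.

Functions vanishing on $\partial\Omega$ satisfy $\|\nabla V\|_\infty^2\leqslant C\|\Delta V\|_\infty\|V\|_\infty$, see \cite[Lemma A.2]{BBH}. Thus
\[
\|\nabla V\|_\infty\leqslant C\lambda\big(M\|V\|_\infty\big)^{1/2}\leqslant CM\lambda .
\]
Since $\omega\geqslant\min\{1,\lambda d\}$, we deduce from \eqref{eq:Mnorm} and \eqref{eq:close} that
\[
\tfrac12M\leqslant\|V/\omega\|_\infty\leqslant\max\big\{\|V\|_\infty,\lambda^{-1}\|\nabla V\|_\infty\big\}\leqslant C\big(M\|V\|_\infty\big)^{1/2}.
\]
Hence $\|V\|_\infty\geqslant cM$, and $V$ satisfies the assumptions of Lemma \ref{le:morawetz} with $A\leqslant C$.\smallskip

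\emph{Step 4: the error.} Let $z:=u-V$. Then $z=\G_\lambda F$, where
\[
F:=tf+g(u)-g(\bar u)+\lambda^2(u-\bar u).
\]
Where $u\neq\bar u$ we have $2M<|u|\leqslant2|w|$. Hence $|F|\leqslant|f|+C|w|^p$, and $\|F\|_{1,\alpha}\leqslant C$. Since $|z|\leqslant\G|F|$, property \eqref{eq:green} gives $\|z\|_{p,\alpha}\leqslant C$. Moreover, by Lemma \ref{le:resolvent},
\[
\lambda^2\|z\|_1\leqslant\int|F|\,\lambda^2\G_\lambda1\leqslant C\int|F|\,\omega\leqslant C\lambda^\alpha .
\]
The error of $V$ is $e=g(\bar u)-g(V)+\lambda^2(\bar u-V)$. As $|V|\leqslant2M$, we have $|\bar u-V|\leqslant|z|$, and therefore $|e|\leqslant C\lambda^2|z|$. We conclude that
\begin{equation}\label{eq:error}
M\lambda\|e\|_1\leqslant CM\lambda^{1+\alpha}=CM^{\beta+\frac{p-1}2}.
\end{equation}

\emph{Step 5: conclusion.} We have $V-v=w-z$, and $|V-v|\leqslant M^\beta d^\alpha$ by \eqref{eq:close}. Thus
\[
\int|V-v|^{p+1}\leqslant M^\beta\|w-z\|_{p,\alpha}^p\leqslant CM^\beta .
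\]
Lemma \ref{le:morawetz} and \eqref{eq:error} now give
\[
M^{(p+1)\gamma}\leqslant C\int|v|^{p+1}+CM^{\beta+\frac{p-1}2}.
\]
By \eqref{eq:action}, $\Phi_t(u)\geqslant cM^{(p+1)\gamma}-CM^{\beta+(p-1)/2}$. The lower bound in (i) follows from \eqref{eq:H2}.
\end{proof}

\subsection{Critical points of the renormalized action}
By \eqref{eq:speedM} and Proposition \ref{pr:apriori}(i), there is $C_1\geqslant1$, independent of $f$, such that the function $\Psi(y):=C_1(1+y^2)^{\theta/2}$ satisfies
\begin{equation}\label{eq:drift}
|\partial_t\Phi_t(u)|\leqslant\Psi(\Phi_t(u))-1\qquad\text{whenever }\nabla\Phi_t(u)=0 .
\end{equation}
Let $\psi^\pm(t,y_0)$ be the solution of $\dot y=\pm\Psi(y)$ with $y(0)=y_0$. It is global, because $\theta<1$.

The next lemma is a form of Bolle's deformation \cite{Bolle,BGT}. We give the proof, since we need a third level in order to bound the critical values from above independently of $f$.

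\begin{lemma}\label{le:deformation}
Let $a_1<a_2<a_3$ satisfy $\psi^+(1,a_1)<\psi^-(1,a_2)$. There is a homeomorphism $\eta$ of $E$ such that
\begin{align*}
J(u)\leqslant a_i\ &\Longrightarrow\ \Phi_1(\eta(u))\leqslant\psi^+(1,a_i)\qquad(i=1,3),\\
J(u)\geqslant a_2\ &\Longrightarrow\ \Phi_1(\eta(u))\geqslant\psi^-(1,a_2).
\end{align*}
Moreover, $\Phi_1$ satisfies the Palais--Smale condition.
\end{lemma}

\begin{proof}
The curves $y_1:=\psi^+(\cdot,a_1)$, $y_2:=\psi^-(\cdot,a_2)$ and $y_3:=\psi^+(\cdot,a_3)$ satisfy $y_1<y_2<y_3$ on $[0,1]$. Take any $Y\geqslant\max_{i,t}|y_i(t)|$, and let $Z:=\{(t,u)\in[0,1]\times E:|\Phi_t(u)|\leqslant Y\}$. From
\[
(p+1)\Phi_t(u)-\langle\nabla\Phi_t(u),u\rangle=\frac{p-1}2\|u\|^2-pt\int fu-(p+1)b(t)
\]
and \eqref{eq:speed}, we get
\begin{equation}\label{eq:AR}
\|u\|+|\partial_t\Phi_t(u)|\leqslant C_f\big(1+\|\nabla\Phi_t(u)\|\big)\qquad\text{on }Z,
\end{equation}
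where $C_f$ also depends on $Y$. The embedding $E\subset L^{p+1}(\Omega)$ is compact. Hence every sequence in $Z$ along which $\nabla\Phi_t(u)\to0$ has a convergent subsequence. This gives the Palais--Smale condition. Together with \eqref{eq:drift}, it also shows that $|\partial_t\Phi_t|<\Psi(\Phi_t)$ at all points of $Z$ where $\|\nabla\Phi_t\|$ is below some positive number. At the other points we use \eqref{eq:AR}. For a sufficiently large $B$, depending on $f$, we obtain
\begin{equation}\label{eq:barrier}
|\partial_t\Phi_t|<\Psi(\Phi_t)+B\,\frac{\|\nabla\Phi_t\|^2}{1+\|\nabla\Phi_t\|}\qquad\text{on }Z.
\end{equation}

Let $\chi:[0,1]\times\R\to[-1,1]$ be Lipschitz, equal to $1$ on the graphs of $y_1$ and $y_3$, and equal to $-1$ on the graph of $y_2$. Consider the equation
\[
\dot u=-B\,\chi\big(t,\Phi_t(u)\big)\,\frac{\nabla\Phi_t(u)}{1+\|\nabla\Phi_t(u)\|}.
\]
Its right-hand side is bounded and locally Lipschitz, so the map $\eta:u(0)\mapsto u(1)$ is a homeomorphism of $E$. Let $y(t):=\Phi_t(u(t))$. By \eqref{eq:barrier}, $\dot y<\dot y_i$ whenever $y=y_i$ with $i\in\{1,3\}$, and $\dot y>\dot y_2$ whenever $y=y_2$. Thus $y$ cannot cross $y_1$ or $y_3$ upwards, nor $y_2$ downwards. Since $y(0)=J(u(0))$, the lemma follows.
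\end{proof}

We now introduce the symmetric minimax levels. Let $\mathbb B^k$ be the closed unit ball of $\R^k$. Let $\Gamma_k$ be the set of odd continuous maps $\varphi:\mathbb B^k\to E$ such that $J\circ\varphi<0$ on $\partial\mathbb B^k$. It contains the large multiples of any injective linear map. Set
\[
c_k:=\inf_{\varphi\in\Gamma_k}\max_{\mathbb B^k}J\circ\varphi\ \geqslant0 .
\]
The following growth rate goes back to \cite{BL,Tanaka}. A direct proof, for this definition of $c_k$ and for all $N\geqslant2$, is given in Appendix \ref{app}.

\begin{proposition}\label{pr:growth}
For all large $k$ one has $c_k\geqslant c\,k^{\frac{2(p+1)}{N(p-1)}}$.
\end{proposition}

\begin{proposition}\label{pr:critical}
For every $S>0$ there is $S'>S$ such that, for all $f$ satisfying \eqref{eq:f}, the functional $\Phi_1$ has a critical value in $[S,S']$.
\end{proposition}

\begin{proof}
\emph{Step 1: a large gap.} We claim that
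\begin{equation}\label{eq:gap}
\psi^+(1,c_k+1)<\psi^-(1,c_{k+1})
\end{equation}
for infinitely many $k$. Let $H(y):=\int_0^y\Psi(s)^{-1}ds$, so that $H(\psi^\pm(1,y))=H(y)\pm1$ and $0<H'\leqslant1$. If \eqref{eq:gap} failed for all large $k$, we would have $H(c_{k+1})\leqslant H(c_k)+3$ for these $k$. This gives $c_k\leqslant Ck^{1/(1-\theta)}$, which contradicts Proposition \ref{pr:growth} because of \eqref{eq:H3}.\smallskip

\emph{Step 2: choices independent of $f$.} Fix $k$ satisfying \eqref{eq:gap} and $c_k\geqslant S$. Set $a_1:=c_k+1$ and $a_2:=c_{k+1}$, and pick $\varphi\in\Gamma_k$ with $J\circ\varphi\leqslant a_1$. We regard $\mathbb B^k$ as the flat face of the half ball $\mathbb B_+:=\{x\in\mathbb B^{k+1}:x_{k+1}\geqslant0\}$.

The set $\{J<0\}$ is homeomorphic to the product of the unit sphere of $E$ with a half-line, so it is contractible. We can therefore extend $\varphi$ continuously to the curved face of $\mathbb B_+$ with values in $\{J<0\}$, and then to all of $\mathbb B_+$ with values in $E$. In this way $J\circ\varphi\leqslant a_1$ on $\partial\mathbb B_+$. Choose $a_3$ larger than $a_2$ and than $\max_{\mathbb B_+}J\circ\varphi$, and let $S':=\psi^+(1,a_3)$.\smallskip

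\emph{Step 3: the minimax.} Given $f$, let $\eta$ be provided by Lemma \ref{le:deformation}, and define
\[
c^*:=\inf\Big\{\max_{\mathbb B_+}\Phi_1\circ\xi\ :\ \xi\in\mathcal C(\mathbb B_+,E),\ \xi=\eta\circ\varphi\text{ on }\partial\mathbb B_+\Big\}.
\]
The choice $\xi=\eta\circ\varphi$ shows that $c^*\leqslant S'$. For any admissible $\xi$, the map $\eta^{-1}\circ\xi$ agrees with $\varphi$ on $\partial\mathbb B_+$. Its odd extension to $\mathbb B^{k+1}$ is therefore continuous and belongs to $\Gamma_{k+1}$. Since $J$ is even, $J(\eta^{-1}(\xi(x)))\geqslant a_2$ at some $x\in\mathbb B_+$. By Lemma \ref{le:deformation},
\[
c^*\geqslant\psi^-(1,a_2)>\psi^+(1,a_1)\geqslant\max_{\partial\mathbb B_+}\Phi_1\circ\eta\circ\varphi .
\]
The minimax value thus exceeds the maximum on the boundary, and $\Phi_1$ satisfies the Palais--Smale condition. By the general minimax principle \cite[Theorem 2.8]{Willem}, $c^*$ is a critical value of $\Phi_1$. Finally, $c^*>a_1>S$.
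\end{proof}

\subsection{Passage to measures}\label{ss:conclusion}
We can now prove the statements of Section \ref{sec:results}.

\begin{proof}[Proof of Theorem \ref{th:general}]
By Proposition \ref{pr:apriori}, there is $S>0$, independent of $f$, such that $\Phi_1(u)<S$ for every critical point with $\|u\|_{p,\alpha}\leqslant L$. Proposition \ref{pr:critical} gives a critical point $u$ with $S\leqslant\Phi_1(u)\leqslant S'$. Its amplitude is bounded in terms of $S'$, by Proposition \ref{pr:apriori}(i). Recalling \eqref{eq:w}, we obtain $R$ such that, for every $f$ as in \eqref{eq:f}, there is $u\in E$ with
\begin{equation}\label{eq:smooth}
u=\G\big(g(u)+f\big),\qquad L\leqslant\|u\|_{p,\alpha}\leqslant R.
\end{equation}

Now let $\|(\mu,\nu)\|_\alpha<K$. For large $j$, let $\mu_j$ be the restriction of $\mu$ to $\{d>1/j\}$, and let $\nu_j$ be the image of $j\nu$ under the map $x\mapsto x-n(x)/j$. Let $f_j$ be the mollification of $\mu_j+\nu_j$ at scale $j^{-2}$. Then $f_j$ satisfies \eqref{eq:f} for large $j$, and
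\[
\int f_j\zeta\to\int\zeta\,d\mu-\int_{\partial\Omega}\partial_n\zeta\,d\nu
\]
for every test function $\zeta$ in \eqref{eq:weak}.

Let $u_j$ solve \eqref{eq:smooth} with $f=f_j$. The sequence $g(u_j)+f_j$ is bounded in $L^1_\alpha$. By \eqref{eq:green} and \eqref{eq:compact}, $u_j$ is bounded in $L^r_\alpha$, and a subsequence converges in $L^1(\Omega)$ to some $u$. As $p<r$, the convergence also holds in $L^p_\alpha$, and so $g(u_j)\to g(u)$ in $L^1_\alpha$. Test functions satisfy $|\zeta|\leqslant C_\zeta d^\alpha$. Hence $u$ satisfies \eqref{eq:weak}, and $L\leqslant\|u\|_{p,\alpha}\leqslant R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
Let $\alpha=0$ and $x:=p-1>0$. Condition \eqref{eq:H} reads $4-(N-2)x>\sqrt{2x+8}$, which is equivalent to $p<p_N$. We apply Theorem \ref{th:general} with $L=1,2,3,\dots$
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:cubic}]
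If $N=2$, Theorem \ref{th:finite} applies. For $N\geqslant3$ we recall the argument of \cite{BB}, which does not depend on the sign of the nonlinearity and works whenever $(N-2)p\geqslant N$. Suppose that $u\in L^p(\Omega)$ solves the equation with $\mu=\delta_a$. Take $\zeta\in\mathcal C_c^\infty(\R^N)$ with $\zeta(0)=1$, and let $\zeta_j(x):=\zeta(j(x-a))$. The functions $\Delta\zeta_j$ are bounded in $L^{p/(p-1)}$, and their supports shrink to $a$. Thus
\[
1=-\int u\,\Delta\zeta_j-\int g(u)\zeta_j\to0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:poles}]
The solutions are given by Theorem \ref{th:finite}. They are classical away from the poles by the usual bootstrap, since $(N-2)p<N$.

Let $m=1$. By symmetry we may assume $q_1>0$. The flux of $-\nabla u$ through a small sphere about $a_1$ tends to $q_1$, so the spherical means of $u$ tend to $+\infty$ at $a_1$. Hence $u$ is positive somewhere. If $u\geqslant0$, we test the equation with a first Dirichlet eigenfunction $\phi_1>0$, with eigenvalue $\lambda_1$, and obtain
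\[
q_1\phi_1(a_1)=\int(\lambda_1u-u^p)\phi_1\leqslant\max_{s\geqslant0}(\lambda_1s-s^p)\int\phi_1 .
\]
This fails for large $q_1$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Optimality of the a priori estimate}
The exponent $(p+1)\gamma$ in Proposition \ref{pr:apriori} cannot be increased, even for $f=0$ and $\alpha=0$. Let $U$ be the entire radial solution of $-\Delta U=g(U)$ with $U(0)=1$. When $\Lambda>0$, it is classical \cite{Fowler} that $U$ has infinitely many zeros $R_j\to\infty$ and that $|U(x)|\leqslant C|x|^{-2(N-1)/(p+3)}$. The latter bound reads $|U|^{p+1}\leqslant C|x|^{\gamma-N}$. The functions $u_j(x):=R_j^{2/(p-1)}U(R_jx)$ solve the Dirichlet problem in the unit ball. Their supremum is $M_j=R_j^{2/(p-1)}$, and
\[
J(u_j)\leqslant CM_j^{p+1}R_j^{\gamma-N}=CM_j^{(p+1)\gamma}.
\]

\subsection{The remaining exponents}\label{ss:gap}
Solvability for all finite measures holds for $p<p_N$ and fails for $(N-2)p\geqslant N$. We have no result in between, for instance for $p\geqslant5$ in the plane, or for $p=2$ in dimension three. We expect Theorem \ref{th:finite} to remain true there. In view of the preceding example, this cannot follow from a better exponent valid for all solutions. One would have to show that the particular solutions produced by the minimax do not focus at a point as the radial ones do.

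\appendix

\section{Growth of the symmetric levels}\label{app}
Here we prove Proposition \ref{pr:growth}. In place of the Morse index bounds of \cite{BL,Tanaka}, we use the thresholding technique from the theory of nonlinear widths \cite{DKLT}. Put $q:=p+1$. Since $\Lambda>0$, we can fix $\eps>0$ with $(N+\eps)(\frac12-\frac1q)<1$.\smallskip

\emph{Step 1: nonlinear constraints.} We claim that for each integer $\ell\geqslant1$ there is an odd continuous map $F:E\to\R^{n_\ell}$, with $n_\ell\leqslant C2^{N\ell}$, such that
\begin{equation}\label{eq:width}
F(u)=0\ \Longrightarrow\ \|u\|_q\leqslant C2^{-\ell}\|u\| .
\end{equation}
Extend $u$ by zero to a cube containing $\Omega$. Let $P_ju$ be obtained by averaging $u$ on each of the $2^{Nj}$ dyadic subcubes of generation $j$, and let $D_j:=P_{j+1}-P_j$. By the Poincar\'e inequality, $\|D_ju\|_2\leqslant C2^{-j}\|u\|$.

For $j\geqslant\ell$, let $m_j:=2^{N\ell-\eps(j-\ell)}$. Let $x=(x_i)_{i\geqslant1}$ be the vector of the $2^{N(j+1)}$ values of $D_ju$, with Euclidean norm $|x|$, and set
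\[
s_i:=\operatorname{sgn}(x_i)\max\big\{|x_i|-m_j^{-1/2}|x|,\,0\big\},\qquad
F_j(u):=\Big(\sum_ii^l\,s_i\Big)_{1\leqslant l\leqslant\lfloor m_j\rfloor}.
\]
The map $F_j$ is odd and continuous, and it has no components if $m_j<1$. At most $\lfloor m_j\rfloor$ of the numbers $s_i$ are nonzero. Since Vandermonde matrices are invertible, $F_j(u)=0$ forces all of them to vanish. In that case
\[
\|D_ju\|_\infty\leqslant m_j^{-1/2}|x|\leqslant C2^{(N+\eps)(j-\ell)/2}\|D_ju\|_2,
\]
and by interpolation
\[
\|D_ju\|_q\leqslant C2^{(N+\eps)(\frac12-\frac1q)(j-\ell)}\,2^{-j}\|u\| .
\]
The map $F:=(P_\ell,F_\ell,F_{\ell+1},\dots)$ has at most $2^{N\ell}+\sum_jm_j\leqslant C2^{N\ell}$ components. If $F(u)=0$, then $u=\sum_{j\geqslant\ell}D_ju$, and summing the last estimate gives \eqref{eq:width}.\smallskip

\emph{Step 2: the intersection.} For large $k$, choose $\ell$ with $n_\ell<k$ and $2^{N\ell}\geqslant ck$. Let $\varphi\in\Gamma_k$. The set
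\[
\mathcal U:=\{0\}\cup\{u\in E:\|u\|_q^q<\|u\|^2\}
\]
is open and symmetric, and $J\geqslant0$ on it. Hence $O:=\varphi^{-1}(\mathcal U)$ does not meet $\partial\mathbb B^k$, and it is a bounded symmetric open neighborhood of the origin in $\R^k$. By the Borsuk--Ulam theorem, $F\circ\varphi$ vanishes at some $x\in\partial O$.

The function $u:=\varphi(x)$ lies on $\partial\mathcal U$. Thus $u\neq0$ and, by \eqref{eq:width},
\[
\|u\|^2=\|u\|_q^q\leqslant Ck^{-q/N}\|u\|^q .
\]
It follows that $J(u)=(\frac12-\frac1q)\|u\|^2\geqslant c\,k^{\frac{2q}{N(q-2)}}$. Since $\varphi$ was arbitrary, Proposition \ref{pr:growth} is proved.\qed

\end{document}
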